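# A short proof of the stable central limit theorem for the generalized multiscale estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibinger's generalized multiscale estimator recovers the covariation of two Itô processes from noisy, asynchronous data at rate $N^{1/4}$. We give an elementary proof of its stable central limit theorem, including the feasible version. The estimator is a single bilinear form. A bound on its Hilbert–Schmidt norm reduces the problem to deterministic volatility. A bound on its operator norm then gives normality. The variance is the limit of a weighted Hilbert–Schmidt norm. No central limit theorem is quoted.

## 1. The result

### Model and estimator

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, and let

$$dX_t=\mu^X_t\,dt+\sigma^X_t\cdot dW_t,\qquad dY_t=\mu^Y_t\,dt+\sigma^Y_t\cdot dW_t,\qquad 0\le t\le T.$$

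The drifts are progressively measurable with paths in $L^2[0,T]$. The volatilities are adapted and continuous. Put $\Sigma^{XY}=\sigma^X\cdot\sigma^Y$, and define $\Sigma^{XX},\Sigma^{YY}$ likewise.

We observe $\tilde X=X+\epsilon^X$ at $n+1$ deterministic times, the *$X$-ticks*, and $\tilde Y=Y+\epsilon^Y$ at $m+1$ deterministic *$Y$-ticks*. Each noise sequence is centred and i.i.d. with finite fourth moment. The variances are $\eta_X^2$ and $\eta_Y^2$. The two sequences live on an extension of $\Omega$ and are independent of each other and of $\mathcal F$.

The *refresh times* $T_0<\dots<T_N$ are defined as follows. $T_0$ is the first time by which both processes have had a tick, and $T_j$ is the first time by which both have had a tick after $T_{j-1}$. Let $x_j^-$ be the last $X$-tick $\le T_j$ and $x_j^+$ the first $X$-tick $\ge T_j$. Define $y_j^\pm$ likewise. Then

$$T_{j-1}<x_j^-,y_j^-\le T_j\le x_j^+,y_j^+\le T_{j+1},\qquad \max(x_j^-,y_j^-)=T_j=\min(x_j^+,y_j^+).\tag{1}$$

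Let $N\to\infty$ and $M/\sqrt N\to c\in(0,\infty)$. The generalized multiscale estimator is

$$S_N=\sum_{0\le k<j\le N}a_{j-k}\big(\tilde X_{x_j^+}-\tilde X_{x_k^-}\big)\big(\tilde Y_{y_j^+}-\tilde Y_{y_k^-}\big),\qquad a_i=\frac{12i-6(M+1)}{M^3-M}\,\mathbf 1_{\{1\le i\le M\}}.\tag{2}$$

In the notation of [1], $(x_j^+,x_j^-,y_j^+,y_j^-)=(g_j,l_{j+1},\gamma_j,\lambda_{j+1})$ and $a_i=\alpha^{opt}_{i,M}/i$. As in [2], we discard the last refresh time if a next tick is missing. This convention is immaterial, because the terms with a given $j$ sum to $O_{\mathbb P}(\sum|a_i|)=O_{\mathbb P}(1/M)$.

Call $j$ an *$X$-repeat* if $x_j^+=x_{j-1}^+$. By (1), this tick is then $T_j$, and two consecutive indices cannot both be $X$-repeats. Let $I_X^N$ be the measure with mass $1/N$ at $T_j$ for each $X$-repeat $j$. Define $I_Y^N$ likewise. We identify measures with their distribution functions. Our sampling assumptions are:

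* **(S1)** $T_0+(T-T_N)=O(N^{-1/2})$, and there is a continuous function $D$ on $[0,T]$ such that, uniformly for $|j-k|\le M$,
$$T_j-T_k=(j-k)D(T_k)/N+o(N^{-1/2}).$$
* **(S2)** $I_X^N\to I_X$ and $I_Y^N\to I_Y$ weakly.

**Theorem 1.** *Assume (S1) and (S2).*

*(a) $N^{1/4}(S_N-[X,Y]_T)$ converges $\mathcal F$-stably to the centred mixed normal law with variance*

$$\begin{aligned}V={}&\frac{26c}{35}\int_0^T\big(\Sigma^{XX}\Sigma^{YY}+(\Sigma^{XY})^2\big)D\,dt+\frac{24}{c^3}\big(1+I_X(T)+I_Y(T)\big)\eta_X^2\eta_Y^2\\&+\frac{12}{5c}\Big(\eta_Y^2\int_0^T\Sigma^{XX}(dt+D\,dI_Y)+\eta_X^2\int_0^T\Sigma^{YY}(dt+D\,dI_X)+\eta_X^2\eta_Y^2\Big).\end{aligned}\tag{3}$$

*(b) If $n,m=O(N)$, the histogram estimator $\hat V$ of Section 5 converges to $V$ in probability. If also $V>0$ almost surely, then $N^{1/4}(S_N-[X,Y]_T)/\hat V^{1/2}$ converges stably to $\mathcal N(0,1)$.*

**Corollary 2** (Theorem 3 of [1]). *Under Assumptions 1–5 of [1], Theorem 1 applies, and $V$ equals the variance $\mathrm{AVAR}_{multi}$ printed there.*

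Part (b) gives the feasible version, Theorem 1 of [1].

The printed statements need two caveats, both explained in Section 6. First, Assumption 4 of [1] cannot hold literally. We prove Corollary 2 under a weaker form that can hold. Under still weaker readings the printed variance is wrong, and (3) corrects it. Second, the printed feasible statement contains slips, which we repair.

### Earlier work and what is new

Zhang [3] introduced the multiscale estimator for one process and proved its stable limit theorem. Bibinger [1] proved the asynchronous version. His proof treats five error terms separately: bulk noise, end effects, cross terms, discretization and interpolation. It uses

* Jacod's stable limit theorem, a martingale central limit theorem, and a central limit theorem for mixing arrays;
* Girsanov's theorem and a four-case classification of the ticks;
* two arguments imported from [3], namely a time change and the passage from finitely many scales to $M\to\infty$ scales.

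Bibinger and Mykland [2] extended the theorem to covariance matrices, general weights and endogenous times. They assume eighth noise moments and a volatility that is itself an Itô semimartingale. I know of no simpler published proof.

The contribution here is the proof, which needs none of the tools listed above. All error terms and all scales are handled at once by Proposition 4, so joint convergence needs no separate argument. The proof also dispenses with Novikov's condition, local boundedness of the drift, and positivity of the volatility.

The individual ingredients are classical:

* Gaussian replacement and eigenvalue conditions for quadratic forms appear in Rotar' [4] and de Jong [5].
* Dalalyan and Yoshida [6] analysed the noise-free Hayashi–Yoshida estimator as a Gaussian quadratic form.
* Freezing random coefficients on a coarse grid is a familiar route to stable limits; see for example [7].
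* The link between the weights $a_i$ and the cubic kernel is known from [8] and [2].

## 2. A limit theorem for bilinear forms

Let $E_X$ be the disjoint union of $[0,T]$, with Lebesgue measure, and the set of $X$-ticks, with counting measure. For a function $f$ on $E_X$ that is a step function on $[0,T]$, put

$$\tilde X(f)=\int_0^Tf(s)\,dX_s+\sum_uf(u)\epsilon^X_u .$$

Define $E_Y$ and $\tilde Y(g)$ likewise. Throughout, $s,t$ denote points of $[0,T]$, and $u,v$ denote ticks.

A *kernel* is a deterministic finite sum $A=\sum_if_i\otimes g_i$ of products of such functions. Write $\|A\|$ for its norm in $L^2(E_X\times E_Y)$ and $\|A\|_{op}$ for its operator norm. Denote its four blocks by

$$K(s,t),\qquad P(s,v),\qquad Q(u,t),\qquad R(u,v).$$

Define

$$Z(A)=\sum_i\tilde X(f_i)\tilde Y(g_i)-\int_0^TK(t,t)\Sigma^{XY}_t\,dt,$$

$$\begin{aligned}V(A)={}&\iint\Big(K(s,t)^2\Sigma^{XX}_s\Sigma^{YY}_t+K(s,t)K(t,s)\Sigma^{XY}_s\Sigma^{XY}_t\Big)ds\,dt\\&+\eta_Y^2\sum_v\int P(s,v)^2\Sigma^{XX}_s\,ds+\eta_X^2\sum_u\int Q(u,t)^2\Sigma^{YY}_t\,dt+\eta_X^2\eta_Y^2\|R\|^2 .\end{aligned}\tag{4}$$

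For zero drift, deterministic volatility and Gaussian noise, $Z(A)$ has mean zero and variance $V(A)$, by the formula for fourth Gaussian moments.

Put $|X|_*=\max(\|\mu^X\|_{L^2[0,T]},\ \sup_t|\sigma^X_t|,\ \eta_X)$, and let $\Omega_{p,q}=\{|X|_*\le p,\ |Y|_*\le q\}$. In the next lemma the volatilities need only be piecewise continuous, and the noise may vanish.

**Lemma 3.** $\mathbb E\big[Z(A)^2\,\mathbf 1_{\Omega_{p,q}}\big]\le Cp^2q^2\|A\|^2$ *for an absolute constant $C$.*

*Proof.* We may assume $\eta_X\le p$ and $\eta_Y\le q$. Multiply $\sigma^X_t$ by $\mathbf 1\{|\sigma^X_t|\le p\}$ and $\mu^X_t$ by $\mathbf 1\{\int_0^t(\mu^X)^2\le p^2\}$, and treat $Y$ similarly. This changes nothing on $\Omega_{p,q}$, so we may assume $\Omega_{p,q}=\Omega$. By Cauchy–Schwarz and Itô's isometry, every progressive $H$ then satisfies

$$\Big\|\int H\,dX\Big\|_{L^2(\mathbb P)}\le2p\,\|H\|_{L^2(dt\otimes\mathbb P)},\tag{5}$$

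and similarly for $Y$. By integration by parts, the $K$-part of $Z(A)$ is

$$\int_0^T\!\!\int_0^tK(s,t)\,dX_s\,dY_t+\int_0^T\!\!\int_0^sK(s,t)\,dY_t\,dX_s .$$

Applying (5) twice bounds its $L^2$ norm by $8pq\|K\|$. The $P$-part $\sum_v\epsilon^Y_v\int P(s,v)\,dX_s$ has orthogonal terms, so its norm is at most $2pq\|P\|$. The $Q$-part is symmetric. The $R$-part has norm $\eta_X\eta_Y\|R\|$. ∎

**Proposition 4.** *Suppose $\sup_N\|A_N\|<\infty$ and $\|A_N\|_{op}\to0$. Then for every bounded $\mathcal F$-measurable $U$ and every real $\theta$,*

$$\mathbb E\Big[U\big(e^{i\theta Z(A_N)}-e^{-\theta^2V(A_N)/2}\big)\Big]\to0.\tag{6}$$

*Proof.* Absorb $\theta$ into $A=A_N$, and write $Z=Z(A)$. In Steps 1 and 2 the coefficients $\mu,\sigma$ are deterministic step functions, with $|X|_*,|Y|_*\le p$.

**Step 1: removing the drift and making the noise Gaussian.** Choose orthonormal bases for the spans of the $f_i$ and of the $g_i$. Then $\sum_i\tilde X(f_i)\tilde Y(g_i)=\xi^\top\mathbf A\psi$. Here the matrix $\mathbf A$ has operator norm $\|A\|_{op}$, and the random vectors $\xi,\psi$ have covariance matrices at most $p^2\,\mathrm{Id}$. By Bessel's inequality, the drifts shift $\xi$ and $\psi$ by deterministic vectors of length at most $p$. This changes $Z$ by $O(\|A\|_{op})$ in $L^2$, so we may discard the drifts.

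For each $X$-tick $u$ we can write $Z=Z'+\epsilon^X_u\Gamma_u$, where $\Gamma_u=\tilde Y(A(u,\cdot))$ and $(U,Z',\Gamma_u)$ is independent of $\epsilon^X_u$. Replace $\epsilon^X_u$ by an independent centred Gaussian variable of the same variance. By Taylor's formula to second order, $\mathbb E[Ue^{iZ}]$ changes by at most $C\,\mathbb E|\Gamma_u|^3$.

Now $\Gamma_u$ is a centred Gaussian variable plus a linear combination of independent noise variables. Hence $\mathbb E\Gamma_u^4\le C\|A(u,\cdot)\|^4$. Replacing all the $\epsilon_u^X$ in turn therefore costs at most

$$C\sum_u\|A(u,\cdot)\|^3\le C\|A\|_{op}\|A\|^2\to0 .$$

Do the same for $\epsilon^Y$. We may thus assume that the noise is Gaussian.

**Step 2: the Gaussian case.** First let $U=e^{i\Lambda}$, where $\Lambda$ is a finite linear combination of coordinates of $W$ at fixed times. The vector $(\xi,\psi,\Lambda)$ is a linear image of a standard Gaussian vector $\zeta$, and the maps $\zeta\mapsto\xi$ and $\zeta\mapsto\psi$ have norm at most $p$. After a rotation of $\zeta$,

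$$Z=\sum_k\lambda_k(\zeta_k^2-1),\qquad\Lambda=\sum_kh_k\zeta_k,$$

where $\max|\lambda_k|\le p^2\|A\|_{op}\to0$, $\ 2\sum\lambda_k^2=V(A)=O(1)$ and $\sum h_k^2=\mathbb E\Lambda^2$. Consequently

$$\mathbb Ee^{i(\Lambda+Z)}=\prod_k\frac{e^{-i\lambda_k}}{\sqrt{1-2i\lambda_k}}\exp\Big(-\frac{h_k^2}{2(1-2i\lambda_k)}\Big)=\exp\Big(-\sum_k\lambda_k^2-\frac12\sum_kh_k^2+o(1)\Big).$$

This is (6) for $U=e^{i\Lambda}$. Such variables span a dense subspace of $L^2(\sigma(W))$, so (6) holds for $\sigma(W)$-measurable $U$. A general $U$ can be replaced by $\mathbb E[U\mid W]$, because $Z$ is a function of $W$ and the noise.

**Step 3: simple coefficients.** Call the coefficients *simple* if they are adapted, are constant on the intervals of a deterministic partition, and take finitely many values. Then $\Omega$ splits into finitely many events $\Omega_l\in\mathcal F$, on each of which the coefficients are deterministic step functions. On $\Omega_l$, both $Z$ and $V(A)$ agree pathwise with those of that deterministic model. Apply Steps 1 and 2 to it, with $U\mathbf 1_{\Omega_l}$ in place of $U$, and sum over $l$.

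**Step 4: general coefficients.** Choose models $(X^k,Y^k)$ with simple coefficients and the same noise, such that $|X-X^k|_*+|Y-Y^k|_*\to0$ in probability. The differences carry no noise. For the volatilities, use rounded values at the left endpoints of a fine grid. For the drifts, use the density of simple processes, as in the construction of the Itô integral.

By bilinearity,

$$Z^{X,Y}(A)-Z^{X^k,Y^k}(A)=Z^{X-X^k,\,Y}(A)+Z^{X^k,\,Y-Y^k}(A).$$

By Lemma 3, this tends to $0$ in probability as $k\to\infty$, uniformly in $N$. So does the difference of the variances (4). Indeed, on bounded sets (4) is Lipschitz in $\Sigma$ for the supremum norm, with constant $O(\|A\|^2)$. Hence (6) passes to the limit. ∎

## 3. The kernel of the estimator

Let $e_u$ be the indicator of the tick $u$. Let $f_{kj}$ equal $\mathbf 1_{(x_k^-,x_j^+]}$ on $[0,T]$ and $e_{x_j^+}-e_{x_k^-}$ on the ticks. Define $g_{kj}$ likewise for $Y$. From now on,

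$$A=\sum_{0\le k<j\le N}a_{j-k}\,f_{kj}\otimes g_{kj},\qquad\text{so that}\qquad S_N=Z(A)+\int_0^TK(t,t)\Sigma_t^{XY}dt .$$

**Sums of the weights.** For integers $h$, put

$$b_h=\sum_{i>h}a_i=\frac{6h(M-h)}{M^3-M}\mathbf 1_{\{0\le h\le M\}},\qquad\kappa_h=\sum_i(i-h)_+\,a_i=\sum_{i\ge h}b_i .$$

Then $\kappa_h=1$ for $h\le0$. With $\beta(x)=6x(1-x)\mathbf 1_{[0,1]}(x)$ and $\kappa(x)=\int_x^\infty\beta$, we have

$$Mb_h=\beta(h/M)+O(1/M),\qquad\kappa_h=\kappa(h/M)+O(1/M).$$

The constants in (3) come from

$$\int_0^1\kappa^2=\frac{13}{35},\qquad\int_0^1\beta^2=\frac65,\qquad\int_0^1(12x-6)^2dx=12 .$$

**The blocks.** Let $r(s)=\#\{j:T_j<s\}$, so that $r=j$ on $(T_{j-1},T_j]$. By (1), there are $p_s\in\{r(s),r(s)+1\}$ and $q_s\in\{r(s)-1,r(s)\}$ such that

$$s\in(x_k^-,x_j^+]\iff k<p_s\ \text{ and }\ j\ge q_s .$$

The same holds for $Y$, with its own thresholds. Call $s$ *interior* if $M<r(s)\le N-M$. For interior $s$, these inequalities and $a_{j-k}\ne0$ already force $k\ge0$ and $j\le N$. We may then sum over all integers $k,j$.

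Since $\sum_{k<p,\ j\ge q}a_{j-k}=\kappa_{q-p}$, we obtain for interior $s$ and all $t$

$$K(s,t),\ K(t,s)\in\{\kappa_h,\kappa_{h-1},\kappa_{h-2}\},\qquad h=|r(s)-r(t)|.\tag{7}$$

Summing over one index instead of two gives, for interior $s$,

$$P(s,v)=\sum_{j:\,y_j^+=v}b_{j-p_s}-\sum_{k:\,y_k^-=v}b_{q_s-k-1}.\tag{8}$$

The block $Q$ is symmetric to $P$. Finally, multiplying out and using $\sum_{i\le h}a_i=-b_h$ gives $-R=R_0+R_1+R_2$, where

$$R_0=\sum_{j=0}^N\big(b_j\,e_{x_j^+}\otimes e_{y_j^+}+b_{N-j}\,e_{x_j^-}\otimes e_{y_j^-}\big),$$

$$R_1=\sum_{k<j}a_{j-k}\,e_{x_k^-}\otimes e_{y_j^+},\qquad R_2=\sum_{k<j}a_{j-k}\,e_{x_j^+}\otimes e_{y_k^-}.$$

Let $w=\max_j(T_{j+M}-T_j)$, where for this definition $T_j=0$ if $j<0$ and $T_j=T$ if $j>N$.

**Lemma 5.** *For any scheme satisfying (1) and any $2\le M\le N$, with an absolute constant $C$,*

$$\|A\|^2\le C\Big(Tw+\frac TM+\frac N{M^3}+\frac1M\Big),\qquad\|A\|_{op}\le C\Big(w+\frac1M\Big),\qquad\int_0^T|K(t,t)-1|\,dt\le Cw .$$

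*Proof.* The functions $f_{kj},g_{kj}$ are supported where $k\le r\le j+1$. So each section of $A$ is supported on a time interval of length $O(w)$ and on $O(M)$ ticks.

A given time lies in the support of $O(M^2)$ terms of $A$, and a given tick in that of $O(M)$ terms. Since $|a_i|\le C/M^2$,

$$|K|\le C,\qquad|P|,|Q|\le C/M,\qquad|R_1|,|R_2|\le C/M^2 .$$

The matrix $R_0$ has $O(M)$ nonzero entries, of size $O(1/M)$, with $O(1)$ of them in each row and column. Squaring and summing gives the first bound.

By Schur's test, a squared operator norm is at most the largest $L^1$ norm of a row times the largest $L^1$ norm of a column. This gives operator norms $O(w)$ for $K$, $O(\sqrt{w/M})$ for $P$ and $Q$, and $O(1/M)$ for $R$.

Finally, $K(t,t)=1$ for interior $t$ by (7), and the other times have measure $O(w)$. ∎

## 4. Proof of Theorem 1(a)

Under (S1), $w=O(N^{-1/2})$. By Lemma 5, the kernels $N^{1/4}A$ satisfy the hypotheses of Proposition 4, and

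$$N^{1/4}(S_N-[X,Y]_T)=Z(N^{1/4}A)+O_{\mathbb P}(N^{-1/4}).$$

It remains to show that $\sqrt N\,V(A)\to V$ for each continuous path of $\Sigma$. Then (6) is the asserted stable convergence, written with characteristic functions.

**A Riemann sum.** Let $f$ be continuous, and let $\varphi$ be Lipschitz and zero outside $(-1,1)$. Uniformly for $M\le j\le N-M$,

$$\int_0^T\varphi\Big(\frac{r(t)-j}M\Big)f(t)\,dt=\frac MN\Big(D(T_j)f(T_j)\int\varphi+o(1)\Big).\tag{9}$$

To see this, replace $f(t)$ by $f(T_j)$, at a cost $o(w)$. What remains is $f(T_j)\sum_i\varphi(i/M)\Delta T_{j+i}$, where $\Delta T_j=T_j-T_{j-1}$. By (S1), the partial sums of $\Delta T_{j+i}-D(T_j)/N$ are $o(N^{-1/2})$. Summation by parts therefore lets us replace $\Delta T_{j+i}$ by $D(T_j)/N$, which gives (9).

**The block $K$.** Non-interior $s$ contribute $O(w^2)$ to the double integral in (4). For interior $s$, (7) shows that both $K(s,t)^2$ and $K(s,t)K(t,s)$ equal $\kappa(|r(t)-r(s)|/M)^2+O(1/M)$. The error is supported on a $t$-interval of length $O(w)$. By (9) with $j=r(s)$, the double integral is

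$$\frac MN\Big(\frac{26}{35}\int_0^T\big(\Sigma^{XX}\Sigma^{YY}+(\Sigma^{XY})^2\big)D\,dt+o(1)\Big).\tag{10}$$

**The blocks $P$ and $Q$.** The first sum in (8) vanishes unless $v>s$, and the second unless $v<s$. Each has at most one term, except that the first has two at a $Y$-repeat. So for interior $s$,

$$\begin{aligned}\sum_vP(s,v)^2&=2\sum_hb_h^2+2\sum_{Y\text{-repeats }j}b_{j-p_s}b_{j-1-p_s}\\&=\frac{12}{5M}+\frac2{M^2}\sum_{Y\text{-repeats }j}\beta\Big(\frac{j-r(s)}M\Big)^2+O(M^{-2}).\end{aligned}$$

Integrate against $\Sigma^{XX}_s\,ds$ and apply (9) at each repeat. Non-interior $s$, and repeats outside $[M,N-M]$, contribute $O(w/M)$. We get

$$\sum_v\int P(s,v)^2\Sigma_s^{XX}ds=\frac{12}{5M}\Big(\int_0^T\Sigma^{XX}(dt+D\,dI_Y^N)+o(1)\Big).\tag{11}$$

The symmetric formula holds for $Q$.

**The block $R$.** The matrix $R_1$ is supported on $u<v$ and $R_2$ on $u>v$, so they are orthogonal. The entry bounds in Lemma 5 give $\langle R_0,R_1+R_2\rangle=O(M^{-2})$.

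For large $N$, the nonzero terms of $R_0$ occupy distinct positions, by (1). Hence $\|R_0\|^2=2\sum b_h^2\sim12/(5M)$. Since the $x_k^-$ are distinct,

$$\|R_1\|^2=\sum_j\sum_ka_{j-k}^2+2\sum_{Y\text{-repeats }j}\ \sum_ka_{j-k}a_{j-1-k}.$$

For $j>M$ both inner sums are $(12+o(1))M^{-3}$. The indices $j\le M$ contribute $O(M^{-2})$. Thus $\|R_1\|^2=12NM^{-3}(1+2I_Y(T)+o(1))$, and symmetrically for $R_2$. Altogether,

$$\|R\|^2=\frac{12}{5M}+\frac{24N}{M^3}\big(1+I_X(T)+I_Y(T)\big)+o(N^{-1/2}).\tag{12}$$

Insert (10)–(12) into (4), multiply by $\sqrt N$, and use (S2). The limit is (3). ∎

## 5. Proof of Theorem 1(b)

We follow the histogram construction of [1]. Let $\hat\eta_X^2=(2n)^{-1}\sum(\Delta\tilde X)^2$, summed over consecutive ticks, and define $\hat\eta_Y^2$ likewise. Let $L\to\infty$ with $L=o(N^{1/3})$. Partition $[0,T_N]$ into deterministic intervals $B$ of length $|B|\asymp1/L$. On each bin use $M'\asymp\sqrt{NL}$ scales, and define:

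* $S_B^{XY}$, the estimator (2) computed from the refresh times in $B$;
* $S_B^{XX}$, the estimator (2) for the pair $(\tilde X,\tilde X)$ computed from the $X$-ticks in $B$, plus $2\hat\eta_X^2$;
* $S_B^{YY}$, likewise.

Set $\hat\Sigma_t=S_B/|B|$ for $t\in B$. Let $\hat D$ be any deterministic function that is constant on bins and converges uniformly to $D$. By (S1), $\hat D=N|B|/\#\{j:T_j\in B\}$ is one choice. Define $\hat V$ by (3), using $\hat\Sigma,\hat D,\hat\eta,I^N$ and integrating over $[0,T_N]$.

**Noise variances.** The pure noise part of $\hat\eta_X^2$ has mean $\eta_X^2$ and variance $O(1/n)$. Since $\sum(\Delta X)^2=O_{\mathbb P}(1)$, Cauchy–Schwarz bounds the rest by $O_{\mathbb P}(n^{-1/2})$. Thus $\hat\eta^2-\eta^2=o_{\mathbb P}(1/L)$. Replacing $\hat\eta$ by $\eta$ changes $\hat\Sigma$ by $o_{\mathbb P}(1)$ uniformly, and we make this replacement.

**One bin.** By (S1), a bin contains at least a constant times $N/L\gg M'$ refresh times. Every refresh interval contains a tick of each process. Hence $M'$ consecutive refresh intervals, or tick intervals, have total length $O(M'/N)$.

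Apply Lemma 5 on $B$, enlarged by one refresh interval at each end. The length is $O(1/L)$, there are $O(N)$ indices, and $w=O(M'/N)$. The kernel $A_B$ therefore satisfies, uniformly in $B$,

$$\|A_B\|^2+w^2=O\big((NL)^{-1/2}\big)=o(L^{-2}).$$

Lemma 3 applies directly to $S_B^{XY}$. For the pair $(\tilde X,\tilde X)$, only the $R$-part of its proof changes. That part has variance $O(\|R\|^2)$, by the fourth moment assumption. Its mean is $\eta_X^2\operatorname{tr}R=-2\eta_X^2\sum_h b_h=-2\eta_X^2$, which the added term cancels.

Write $\bar\Sigma$ for the bin averages of $\Sigma$. We have shown that, for every $p$,

$$\sup_t\mathbb E\big[|\hat\Sigma_t-\bar\Sigma_t|^2\,\mathbf 1_{\Omega_{p,p}}\big]\to0 .$$

**Conclusion.** The measure $\nu_N=dt+dI_X^N+dI_Y^N$ is deterministic with bounded mass, and $\bar\Sigma\to\Sigma$ uniformly. Hence $\int|\hat\Sigma-\Sigma|^2d\nu_N\to0$ in probability. By Cauchy–Schwarz we may replace $\hat\Sigma$ by $\Sigma$ in $\hat V$, and (S2) gives $\hat V\to V$ in probability. Stable convergence holds jointly with any sequence converging in probability to an $\mathcal F$-measurable limit, so studentization follows. ∎

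## 6. Comparison with the printed statements

Numbering refers to the arXiv version of [1]. The variance printed there is (3) with three changes:

1. $TG'$ replaces $D$ in the first term, where $G$ is the limit of $G^N(t)=\frac NT\sum_{T_j\le t}(\Delta T_j)^2$.
2. $dI_X,dI_Y$ replace $D\,dI_X,D\,dI_Y$.
3. $24+12(I_X(T)+I_Y(T))$ replaces $24(1+I_X(T)+I_Y(T))$.

### Proof of Corollary 2

Assumptions 1–3 of [1] describe a special case of our model, with $\mathcal F$ the $\sigma$-field of the efficient processes. Write the correlated Brownian motions there as $B^X=W^1$ and $dB^Y=\rho\,dW^1+\sqrt{1-\rho^2}\,dW^2$, adjoining an independent Brownian motion for use where $|\rho|=1$. The mesh bound in Assumption 2 gives $T_0+T-T_N=O(N^{-8/9})$.

Assumptions 4 and 5 require the following, for $F=G,I_X,I_Y$:

* (i) $F^N\to F$ pointwise, with $F\in C^1$.
* (ii) $(F^N(t+h_N)-F^N(t))/h_N\to F'(t)$ uniformly, for every null sequence $h_N=O(1/N)$.
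* (iii) $G'$ is bounded away from $0$.

Taken literally, (ii) contradicts (iii): $G^N$ is a step function, and one may take $h_N=N^{-2}$. We therefore assume (ii) only along the refresh grid, that is, for $t=T_{j-1}$ and $h_N=\Delta T_j$. This is the form in which the proof in [1] uses Assumption 4(ii). It holds for the equidistant and intermeshed schemes of [1].

For $F=G$, this condition says that $N\Delta T_j=TG'(T_{j-1})+o(1)$ uniformly. Summing at most $M$ such terms gives (S1) with $D=TG'$.

For $F=I_X$, the difference quotient is $1/(N\Delta T_j)$ at a repeat and $0$ otherwise. The first value is bounded away from $0$. Consecutive quotients differ by $o(1)$, yet consecutive indices cannot both be repeats. So for large $N$ there are no $X$-repeats, and likewise no $Y$-repeats.

Thus (S2) holds with $I_X=I_Y=0$. None of the three changes has any effect, and $V=\mathrm{AVAR}_{multi}$. ∎

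### The feasible statement

The bins in [1] divide the increase of $G^N$ into $L$ equal parts, up to $O(1/N)$. Under the assumptions above, they have length $\asymp1/L$, and $\hat D=TG^N(T)/(L|B|)$ converges uniformly to $D$. Moreover $V>0$. With these choices, $\hat V$ is the estimator of Proposition 5.1 of [1], and Theorem 1(b) is Theorem 1 of [1], after four repairs:

* The denominator must be the square root of the estimated variance.
* The normalization must be $N^{1/4}$ rather than $n^{1/4}$.
* The summands $1$ in $1+\hat I_3$ and $1+\hat I_4$ must be estimates of $[X]_T$ and $[Y]_T$.
* The univariate bin estimators need the term $2\hat\eta^2$. The bias that it removes is also noted in [2].

### Weaker readings of (ii)

Theorem 1 also covers schemes with repeats and irregular spacings. Suppose (ii) is required only for null sequences with $Nh_N\to\infty$, so that such schemes are admitted. Then the printed variance is false. The following two examples have $T=1$ and $N$ even. Both satisfy this reading, as well as (S1) and (S2).

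* Observe both processes at $0$ and $1$. Observe $X$ also at the times $2k/N$ and $(2k+\frac12)/N$, and $Y$ at $(2k+1)/N$ and $(2k+\frac32)/N$. Then $T_j=j/N$, $D=G'=1$ and $I_X(t)=I_Y(t)=t/2$. The coefficient of $c^{-3}\eta_X^2\eta_Y^2$ is $48$, whereas the printed value is $36$.
* Observe synchronously, with spacings alternating between $1/(2N)$ and $3/(2N)$. Then $D=1$, whereas $G'=5/4$.

I do not claim priority for these corrections. The sampling functionals of [2] already average durations over windows and give repeated ticks a factor $2$. Koike [9] showed that mean durations govern the variance of pre-averaging estimators.

Finally, suppose (ii) is deleted altogether. Assumption 2 of [1] still gives $w=O(N^{-7/18})=o(N^{-1/4})$. Condition (i) gives $\|K\|^2\le CM\sum(\Delta T_j)^2+Cw^2=O(N^{-1/2})$. The other bounds in Lemma 5 are unchanged, so Proposition 4 still applies. The normalized error is then asymptotically mixed normal in the sense of (6), with the explicit variance $\sqrt N\,V(A)$. Regularity of the sampling is needed only to compute the limit of this variance.
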